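\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks[4]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hz}{\mathring{h}}

\begin{document}

\title{Parity-odd Parton Distribution Functions at Finite Vacuum Angle:\\ Chiral Expansion and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum chromodynamics violates parity at a generic vacuum angle $\theta$, and the nucleon then has eight parity-odd quark distributions at leading twist. These functions have been classified, but their dependence on $\theta$ has not been calculated. We determine all eight in the chiral limit for any $|\theta|<\pi$. The four chiral-odd ones equal their parity-even partners times an explicit function of $\theta$ and $m_u/m_d$, and the other four vanish. At any quark mass, the only one dimensional parity-odd distribution that $\theta$ can induce is the partner of transversity. We expand it through third order in the pion mass and find a non-analytic term which is fixed by the ordinary transversity, with no new constant. This term cannot be removed by redefining the quark fields, and it contributes to a parity-odd double spin asymmetry in the Drell--Yan process. We also obtain necessary and sufficient positivity conditions for the eight functions, with the best possible bounds in closed form.
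\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In quantum chromodynamics (QCD), factorization theorems express hard cross sections through parton distribution functions (PDFs) \cite{CSS}. Symmetries decide how many such functions there are. With parity conserved, a spin-1/2 hadron has eight transverse momentum dependent (TMD) quark distributions at leading twist. The QCD vacuum, however, is labelled by an angle $\theta$ \cite{vacuum} which breaks parity and time reversal. The neutron electric dipole moment restricts this angle to $|\theta|\lesssim10^{-10}$ \cite{CDVW,nEDM}.

Kang and Kharzeev studied quark fragmentation in a topologically non-trivial background \cite{KK}. Yang then introduced eight parity-odd TMD PDFs, gave one positivity inequality for their one dimensional limits, and expressed several spin asymmetries through them \cite{Yang}. Bacchetta \textit{et al.} fitted one of these functions to deeply inelastic scattering (DIS) data, and remarked that no model generating such PDFs was available \cite{BCMRZ}. Most recently, Sturzu and Karpie classified the chiral-even generalized parton distributions allowed at $\theta\neq0$ \cite{SK}. They left the transversity sector and all quantitative estimates open. To our knowledge, no non-zero parity-odd PDF has been derived from the $\theta$-term, and the inequality of Ref.~\cite{Yang} has not been improved.

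In this paper we address both problems. We find the chiral limit of all eight functions, Eq.~(\ref{f:limit}). Our main result, Eq.~(\ref{f:main}), is the chiral expansion of the parity-odd transversity, including its leading non-analytic term. We also replace the known inequality by the complete set of optimal bounds, Eqs.~(\ref{f:general}) and (\ref{f:four}). The dynamical results concern a constant $\theta$, and do not cover the fluctuating domains also considered in Refs.~\cite{KK,Yang}. The bounds hold whatever the origin of the parity violation.

Sect.~\ref{S:theta} recalls how the vacuum depends on $\theta$ and states our assumptions. The distributions are defined in Sect.~\ref{S:PDFs}. Their $\theta$ dependence and their bounds are derived in Sect.~\ref{S:prop}. Sect.~\ref{S:asym} applies the results to spin asymmetries, and Sect.~\ref{S:summary} is a summary.

\section{The $\theta$-term and the QCD vacuum}\label{S:theta}

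The material of this section is standard \cite{CDVW,align}. We start from
\begin{align}
\mathcal L=-\frac14G^{\mu\nu}G_{\mu\nu}+\sum_q\bar q(i\slashed D-m_q)q+\frac{\theta g^2}{32\pi^2}\tilde G^{\mu\nu}G_{\mu\nu},\label{f:L}
\end{align}
with $m_q>0$ and $|\theta|<\pi$. By the axial anomaly, the substitution
\begin{align}
q=e^{-i\alpha_q\gamma^5/2}q',\qquad \alpha_u+\alpha_d=\theta,\label{f:rot}
\end{align}
removes the last term. This statement fixes our sign convention for $\tilde G$. We take $\alpha_q=0$ for the heavier flavors. The light quark mass term becomes $-\bar q'_R\cM q'_L+\text{h.c.}$, with $\cM=\text{diag}(m_ue^{i\alpha_u},m_de^{i\alpha_d})$. We choose
\begin{align}
e^{i\alpha_u}=\frac{m_u+m_de^{i\theta}}{m_\theta},\qquad
e^{i\alpha_d}=\frac{m_d+m_ue^{i\theta}}{m_\theta},\qquad
m_\theta=|m_u+m_de^{i\theta}|.\label{f:alpha}
\end{align}
The imaginary part of $\cM$ is then a multiple of the unit matrix:
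\begin{align}
\cM=\text{Re}\,\cM+i\bar m,\qquad \Tr\text{Re}\,\cM=m_\theta,\qquad
\bar m=\frac{m_um_d\sin\theta}{m_\theta}.\label{f:mbar}
\end{align}
In the primed fields, $\bar m$ is the only parameter that violates parity.

Let $U=\exp(i\vec\tau\cdot\vec\pi/F)$ be the pion field, with $F\simeq92$ MeV. At leading order its potential is
\begin{align}
-F^2B\,\text{Re}\Tr(\cM U^\dagger)=-F^2B\,m_\theta\cos(|\vec\pi|/F),\label{f:pot}
\end{align}
where $B>0$ measures the quark condensate. This potential is even in $\vec\pi$ and involves only $\text{Re}\,\cM$. Its unique minimum is $U=1$, and $m_\pi^2=Bm_\theta$. By the chiral limit we mean $m_u,m_d\to0$ at fixed $\theta$, fixed $m_u/m_d$ and fixed heavier masses.

Parity $P$ and time reversal $T$ each send $\theta$ to $-\theta$, so their product is a symmetry of Eq.~(\ref{f:L}). By the $CPT$ theorem it is equivalent to charge conjugation. We make the two customary assumptions about the dynamics.
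\begin{itemize}
\item[(i)] $PT$ is not spontaneously broken.
\item[(ii)] In the chiral limit, nucleon matrix elements tend to those of the massless theory in the vacuum selected by Eq.~(\ref{f:pot}). For local operators, the approach to the limit is described by heavy baryon chiral perturbation theory \cite{HB}.
\end{itemize}

\section{Parton distribution functions}\label{S:PDFs}

We take a nucleon of mass $M$ moving along the third axis, and a quark with $k^+=xp^+$ and transverse momentum $\vec k_T$. The leading twist part of the quark-quark correlator is given by the four Hermitian operators
\begin{align}
O^{[\pm]}_a=\int\frac{d\xi^-d^2\xi_T}{2(2\pi)^3}e^{ik\cdot\xi}\,
\bar q(-\tfrac\xi2)\,\gamma^+s_a\,\mathcal W^{[\pm]}\,q(\tfrac\xi2)\Big|_{\xi^+=0},\qquad
s_a=(1,\ \gamma^1\gamma^5,\ \gamma^2\gamma^5,\ \gamma^5),\label{f:O}
\end{align}
where $a=0,1,2,3$. The gauge link $\mathcal W^{[+]}$ points to the future, as in semi-inclusive DIS (SIDIS). The link $\mathcal W^{[-]}$ points to the past, as in the Drell--Yan process. On the two good components of $q$, the $s_a$ act as the unit and Pauli matrices $\sigma_a$. Thus $O_0$ counts quarks and $O_{1,2,3}$ measure their polarization. Antiquark distributions are defined in the same way from the charge conjugate field.

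Let $\vec S$ be the nucleon polarization in its rest frame, and put $S_0=1$. We write $\langle O_a\rangle=\sum_bc_{ab}S_b$ and choose the first axis along $\vec k_T$. With $\kappa=|\vec k_T|/M$, the sixteen real coefficients are
\begin{align}
(c_{ab})=\begin{pmatrix}
f_1&\kappa v_{1T}^\perp&-\kappa f_{1T}^\perp&v_{1L}\\[2pt]
\kappa w_1^\perp&h_1+\frac{\kappa^2}2h_{1T}^\perp&-w_1+\frac{\kappa^2}2w_{1T}^\perp&\kappa h_{1L}^\perp\\[2pt]
-\kappa h_1^\perp&w_1+\frac{\kappa^2}2w_{1T}^\perp&h_1-\frac{\kappa^2}2h_{1T}^\perp&\kappa w_{1L}^\perp\\[2pt]
u_1&\kappa g_{1T}^\perp&-\kappa u_{1T}^\perp&g_{1L}
\end{pmatrix}.\label{f:c}
\end{align}
Reflection in the 1--3 plane preserves the momenta and reverses components 1 and 3 of both spins. An entry is therefore parity-odd when exactly one of its indices belongs to $\{1,3\}$. These entries contain the eight functions $u,v,w$ of Ref.~\cite{Yang}. Our conventions differ from that paper by signs and by the use of a traceless tensor for $h_{1T}^\perp$ and $w_{1T}^\perp$.

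Each chiral-odd function and its parity-odd partner form a complex function $\cH=h+iw$, in terms of which
\begin{align}
\langle O_1+iO_2\rangle=(S_1+iS_2)\cH_1+\kappa S_3\cH_{1L}^\perp+\frac{\kappa^2}{2}(S_1-iS_2)\cH_{1T}^\perp-i\kappa\cH_1^\perp.\label{f:H}
\end{align}
The one dimensional PDFs are defined with $\xi_T=0$ and a straight link. Rotational invariance leaves $f_1,g_{1L},h_1$ and $u_1,v_{1L},w_1$. The function $w_1(x)$ corresponds to $w_{1T}$ of Ref.~\cite{Yang} and to $e_{1T}^{\rm PV}$ of Ref.~\cite{BCMRZ}. The phase of $\cH_1(x)$ is the angle between the transverse polarizations of the quark and the nucleon. Flavor labels refer to the proton unless stated otherwise.

\section{Properties of parton distribution functions}\label{S:prop}

\subsection{Reversal of the gauge link}

Collins' derivation of the sign change of the Sivers function \cite{Collins} needs only the product $PT$, so it applies at any $\theta$. This antiunitary operation reverses the arguments of the fields in Eq.~(\ref{f:O}) and exchanges the two links. Inside a bilinear it leaves $\gamma^\mu$ unchanged and reverses $\gamma^5$. It also conjugates $e^{ik\cdot\xi}$, which is undone by the change of variable $\xi\to-\xi$. Hence it maps $O_a^{[+]}$ to $\zeta_aO_a^{[-]}$, with $\zeta=(1,-1,-1,-1)$. On the nucleon state it preserves $p$ and reverses $\vec S$. Since the expectation values are real,
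\begin{align}
c_{ab}^{[+]}=\zeta_a\zeta_b\,c_{ab}^{[-]}.\label{f:PT}
\end{align}
The resulting signs are listed in Table~\ref{T:results}. A straight link is mapped to itself, so for all $\theta$ and all quark masses
\begin{align}
u_1(x)=v_{1L}(x)=0.\label{f:zero}
\end{align}
The first zero agrees with the $CP$-even assignment of $u_1$ in Ref.~\cite{BCMRZ}. The second is the forward limit of the result of Ref.~\cite{SK} that the generalized distribution $H_5$ is odd in the skewness. Thus $w_1$ is the only one dimensional parity-odd quark distribution that remains to be calculated.

\begin{table}[t]
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c||c|c|}\hline
TMD PDF&~SIDIS $\to$ Drell--Yan~&chiral limit\\ \hline\hline
$u_1,\ v_{1L},\ v_{1T}^\perp$&changes sign&$0$\\ \hline
$u_{1T}^\perp$&unchanged&$0$\\ \hline
$w_1^\perp$&changes sign&$\hz_1^\perp\sin\alpha_q$\\ \hline
~$w_1,\ w_{1L}^\perp,\ w_{1T}^\perp$~&unchanged&~$(\hz_1,\ \hz_{1L}^\perp,\ \hz_{1T}^\perp)\sin\alpha_q$~\\ \hline
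\end{tabular}
\caption{The parity-odd distributions in the $\theta$-vacuum. A ring denotes the chiral limit at $\theta=0$.}\label{T:results}
\end{table}

\subsection{Chiral limit}

We mark with a hat the distributions defined with the primed fields of Eq.~(\ref{f:rot}). The rotation commutes with $s_0$ and $s_3$, while
\begin{align}
e^{i\alpha s_3/2}(s_1+is_2)e^{-i\alpha s_3/2}=e^{i\alpha}(s_1+is_2).
\end{align}
The chiral-even functions are therefore the same in both sets of fields. Each of the four complex functions in Eq.~(\ref{f:H}) obeys the exact relation
\begin{align}
\cH^q=e^{i\alpha_q}\hat\cH^q.\label{f:phase}
\end{align}
Antiquarks acquire the same phase, because a field and its charge conjugate transform alike under an axial rotation.

In the chiral limit the primed Lagrangian becomes that of massless $u$ and $d$ quarks with no $\theta$-term. By Eq.~(\ref{f:pot}) its vacuum is $U=1$ for every $\theta$. This is the same parity conserving theory, in the same vacuum, as is reached at $\theta=0$. By assumption (ii), the hatted parity-odd functions vanish and $\hat h\to\hz$, where the ring denotes the chiral limit at $\theta=0$. For all four chiral-odd pairs we obtain $h^q\to\hz^q\cos\alpha_q$ and
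\begin{align}
w^u\to\frac{m_d\sin\theta}{|m_u+m_de^{i\theta}|}\,\hz^u,\qquad
w^d\to\frac{m_u\sin\theta}{|m_u+m_de^{i\theta}|}\,\hz^d,\qquad
u_1,\,u_{1T}^\perp,\,v_{1L},\,v_{1T}^\perp\to0.\label{f:limit}
\end{align}
The same phases are familiar from vacuum condensates at $\theta\ne0$ \cite{PR}.

With the real masses of Eq.~(\ref{f:L}), the functions $w$ are thus of order $\theta$ with no suppression by a quark mass. These are the matrix elements that a lattice calculation with real masses would find. However, the photon and gluon couplings are invariant under axial rotations. A phase common to all chiral-odd functions of one flavor therefore cancels in leading twist cross sections. Physical parity violation requires a phase that depends on $x$ or on the hadron. We now show that such a phase appears away from the chiral limit.

\subsection{Chiral expansion of the parity-odd transversity}

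Consider the moments $\langle\hat\cH_1^q\rangle_n=\int_0^1dx\,x^{n-1}[\hat\cH_1^q+(-1)^n\hat\cH_1^{\bar q}]$ for $n\geq1$. The matrix $s_1+is_2$ raises the chirality of a good component, so these moments are given by the local operators
\begin{align}
\mathcal T_n[t]\propto\bar q'_R\,t\,\gamma^+(s_1+is_2)(iD^+)^{n-1}q'_L,\qquad t=t_0+t_3\tau_3.
\end{align}
We normalize them so that $\langle\mathcal T_n[t]\rangle=(S_1+iS_2)\sum_qt_{qq}\langle\hat\cH_1^q\rangle_n$ for a nucleon at rest. We match them to hadronic operators by the method used at $\theta=0$ in Refs.~\cite{CJ,AS,DMS}.

The flavor matrix $t$ transforms under the chiral group like $\cM$ and $U$. With $\Omega=\sqrt U$, there are two invariants linear in $t$ that contain the nucleon doublet $N$ and no derivative. The operator raises the angular momentum $J_3$ by one unit, so its spin structure must be $\sigma_+=\sigma_1+i\sigma_2$. At leading order, therefore,
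\begin{align}
\mathcal T_n[t]&\to N^\dagger\sigma_+\big[\beta_n\,\Omega^\dagger t\,\Omega^\dagger+\beta_n'\Tr(tU^\dagger)\big]N\nonumber\\
&=N^\dagger\sigma_+\Big[t_0h^S+t_3\tau_3h^V-\frac iF\big(t_0h^V\,\vec\tau\cdot\vec\pi+t_3h^S\pi_3\big)+O(\pi^2)\Big]N,\label{f:match}
\end{align}
where $h^V=\beta_n$ and $h^S=\beta_n+2\beta_n'$. The terms without pions identify these constants as the real numbers $h^{S,V}=\langle\hz_1^u\pm\hz_1^d\rangle_n$. The one-pion vertex contains no further constant.

The mass operator $\bar q'_R\cM q'_L$ has the same chiral structure. It follows from Eq.~(\ref{f:match}) by setting $t=\cM$ and replacing $\sigma_+$ by 1. The constant $h^V$ becomes $g_S/2$, where $g_S$ is the isovector scalar charge. By Eq.~(\ref{f:mbar}), $t_0=m_\theta/2+i\bar m$ and $t_3$ is real. After adding the Hermitian conjugate, the part of the Hamiltonian proportional to $\bar m$ is odd in the pion field:
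\begin{align}
H'=\bar g\,N^\dagger\vec\tau\cdot\vec\pi N+O(\pi^3),\qquad \bar g=\frac{g_S\bar m}{F}.\label{f:gbar}
\end{align}
This is the known $CP$-odd pion-nucleon coupling \cite{CDVW,MHK}. Deriving it in this way fixes its sign relative to Eq.~(\ref{f:match}).

A graph with $L$ loops contributes to the moment at order $m_\pi^\nu$, where \cite{HB}
\begin{align}
\nu=2L+\Delta_{\mathcal T}+\sum_i\Delta_i,\qquad \Delta_i=d_i+\frac{n_i}2-2,\qquad \Delta_{\mathcal T}=d_{\mathcal T}+\frac{n_{\mathcal T}}2-1.
\end{align}
Here $i$ runs over the interaction vertices and $\mathcal T$ labels the operator vertex. The number $d$ counts derivatives plus twice the number of quark masses, and $n_i,n_{\mathcal T}$ count nucleon fields. All $\Delta$ are non-negative. A purely pionic term of $\mathcal T_n$ needs at least two derivatives to carry the Lorentz indices, so it has $\Delta_{\mathcal T}\geq1$.

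A graph contributes to $\hat w_1$ only if one of its vertices contains $\bar m$. No vertex with $\Delta=0$ does, and the only such vertices with $\Delta=1$ are those of Eq.~(\ref{f:gbar}). We can now list all contributions with $\nu\leq3$.

\textit{Tree graphs.} Every pion line carries zero momentum, so operator vertices with derivatives vanish. Insertions on the external nucleon lines only renormalize the mass and the wave function. Two contributions remain, both with $\nu=2$.

The first comes from the terms of $\mathcal T_n$ with one mass insertion. It gives $\bar m\,C_0^q$, with a low energy constant $C_0^q$ that is independent of $\theta$, $m_u$ and $m_d$. The second comes from the term $[\Tr(\cM U^\dagger-U\cM^\dagger)]^2$ of the fourth order pion Lagrangian \cite{GL}. It produces an expectation value $\langle\pi_3\rangle\propto\bar m(\cM_{uu}-\cM_{dd})/m_\theta$. By Eq.~(\ref{f:match}), this multiplies the $u$ and $d$ distributions by $1\mp i\langle\pi_3\rangle/F$, which is again a common phase for each flavor. The two contributions add up to $\bar m\,C^q$, with
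\begin{align}
C^u=C_0^u-\gamma\,\hz_1^u,\qquad C^d=C_0^d+\gamma\,\hz_1^d,\label{f:C}
\end{align}
where $\gamma$ depends on $\theta$ and $m_u/m_d$ but not on the overall size of the masses.

\textit{One-loop graphs.} These have $\nu=3$. They contain one vertex from Eq.~(\ref{f:gbar}), and all other vertices have $\Delta=0$. The $O(\pi^3)$ part of $H'$ would require a second loop. The single pion emitted by $H'$ must be absorbed either at the ordinary axial vertex or at the operator.

The axial vertex is proportional to $\vec\sigma\cdot\vec l$, where $\vec l$ is the loop momentum. The pion propagator is even in $\vec l$, and the static nucleon propagator does not depend on $\vec l$. All graphs with this vertex therefore vanish, including the self-energy graphs.

Only absorption at the operator is left. We write the one-pion term of Eq.~(\ref{f:match}) as $\sum_j\pi_jN^\dagger Q_jN$, with $Q_j=-(i/F)\,\sigma_+(t_0h^V\tau_j+t_3h^S\delta_{j3})$. The intermediate $\pi N$ state has excitation energy $\omega=(\vec l^{\,2}+m_\pi^2)^{1/2}$. First order perturbation theory for the initial and the final nucleon gives
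\begin{align}
\delta\mathcal T_n=-\bar g\int\frac{d^3l}{(2\pi)^3\,2\omega}\,\frac1\omega\sum_j(Q_j\tau_j+\tau_jQ_j).
\end{align}
In dimensional regularization $\int d^3l\,(2\pi)^{-3}\omega^{-2}=-m_\pi/4\pi$. A cutoff would add a constant, which is absorbed in $C_0^q$. Using $\sum_j\tau_j\tau_j=3$, we find
\begin{align}
\delta\mathcal T_n=-i\eta\,\sigma_+\big(3t_0h^V+t_3\tau_3h^S\big),\qquad
\eta=\frac{\bar g\,m_\pi}{4\pi F}=\frac{g_S\,m_\pi}{4\pi F^2}\,\frac{m_um_d\sin\theta}{|m_u+m_de^{i\theta}|}.\label{f:loop}
\end{align}

For the proton, the loop thus contributes $-3\eta h^V$ to $\langle\hat w_1^u+\hat w_1^d\rangle_n$ and $-\eta h^S$ to $\langle\hat w_1^u-\hat w_1^d\rangle_n$. The coefficients do not depend on $n$. The moments determine the quark and antiquark distributions, so we can write the expansion term by term in $x$ space:
\begin{equation}
\boxed{\begin{aligned}
\hat w_1^u(x)&=\bar m\,C^u(x)-\eta\big[2\hz_1^u(x)-\hz_1^d(x)\big]+O(\bar m\,m_\pi^2\ln m_\pi),\\
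\hat w_1^d(x)&=\bar m\,C^d(x)-\eta\big[\hz_1^u(x)-2\hz_1^d(x)\big]+O(\bar m\,m_\pi^2\ln m_\pi).
\end{aligned}}\label{f:main}
\end{equation}
The remainder estimate refers to each fixed moment. The same equations hold for antiquarks. For the neutron, $\tau_3=-1$ interchanges the two loop terms. The operators of heavier flavors are chiral singlets and have no one-pion vertex at leading order, so they have no term proportional to $\eta$.

Equation~(\ref{f:main}) passes two checks. It is consistent with evolution, since $g_S\bar m$ is scale independent and $h_1$ and $w_1$ of both flavors evolve with the same kernel. It also vanishes when either light quark is massless, as it must, because $\theta$ can then be rotated away.

The loop term is of order $m_q^{3/2}$, so the unknown term of order $m_q$ cannot cancel it as a function of the quark masses. It is also not a common phase. To see this, let $\mathcal G_p$ and $\mathcal G_n$ be the first moments of $\cH_1^u$ in the proton and in the neutron. The product $\mathcal G_p\mathcal G_n^*$ is invariant under axial rotations of the quark fields. With $\delta q=\langle\hz_1^q\rangle_1$, its imaginary part has the non-analytic term
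\begin{align}
\text{Im}(\mathcal G_p\mathcal G_n^*)\big|_{m_q^{3/2}}
=-\eta\big[(2\delta u-\delta d)\,\delta d-\delta u\,(\delta u-2\delta d)\big]
=\eta\big[\delta u^2+\delta d^2-4\,\delta u\,\delta d\big].\label{f:inv}
\end{align}
The last bracket is positive whenever the two tensor charges have opposite signs.

For an estimate we replace chiral limit constants by physical ones. We take $m_u=2.16$ MeV, $m_d=4.70$ MeV \cite{PDG}, $m_\pi=138$ MeV, $g_S\simeq1.02$ \cite{gS}, $\delta u\simeq0.78$ and $\delta d\simeq-0.20$ \cite{gT}. At small $\theta$ this gives
\begin{align}
\alpha_u\simeq0.69\,\theta,\qquad\alpha_d\simeq0.31\,\theta,\qquad\eta\simeq2\times10^{-3}\,\theta,\label{f:numbers}
\end{align}
and the last bracket in Eq.~(\ref{f:inv}) is about $1.3$. At the physical masses the term $\bar mC^q$ may be as large as the loop term.

\subsection{Positivity bounds}

We now allow any source of parity violation. As in Refs.~\cite{Soffer,BBHM,Yang}, we use the representation of the distributions as sums over intermediate states. The bounds have the same status as the Soffer bound: they hold in the parton model, and renormalization need not preserve them in every scheme \cite{CRS}.

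Let $a^X_{\lambda\Lambda}$ be the vertex for a nucleon of helicity $\Lambda$ to yield a quark of helicity $\lambda$ and a remnant $X$. For a nucleon with spinor $\psi$ we have $\langle O_a\rangle=\sum_X(a^X\psi)^\dagger\sigma_a(a^X\psi)$. Inserting $\psi\psi^\dagger=\frac12\sum_bS_b\sigma_b$ shows that the $4\times4$ matrix
\begin{align}
\rho=\sum_{a,b}c_{ab}E_{ab},\qquad E_{ab}=\sigma_a^T\otimes\sigma_b,\label{f:rho}
\end{align}
has elements $2\sum_Xa^{X*}_{\lambda'\Lambda'}a^X_{\lambda\Lambda}$. Hence $\rho\geq0$. Conversely, every positive $4\times4$ matrix can be written in this way with four states $X$. We call a bound optimal if some positive $\rho$ attains it for every admissible set of parity-even functions. Equation~(\ref{f:PT}) adds no condition on the TMD PDFs of one process, since it maps $\rho$ to the positive matrix $E_{22}\rho^TE_{22}$.

The parity conserving case was treated in Ref.~\cite{BBHM}. Inequalities for the analogous cross section matrix of a parity violating reaction were derived in Ref.~\cite{KS}. Our aim is the exact range of the parity-odd functions when the parity-even ones are given.

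We split $\rho=\rho_e+\rho_o$ into its parity-even and parity-odd parts. They respectively commute and anticommute with $R=E_{22}$. Direct multiplication gives $E_{20}=RE_{02}$, $E_{11}=RE_{33}$ and $E_{13}=-RE_{31}$. The matrices $E_{02},E_{33},E_{31}$ anticommute with each other, so they act as Pauli matrices on each eigenspace $R=\pm1$. The two blocks of $\rho_e$ therefore have determinants
\begin{align}
D_\pm=(c_{00}\pm c_{22})^2-(c_{02}\pm c_{20})^2-(c_{33}\pm c_{11})^2-(c_{31}\mp c_{13})^2.
\end{align}
Thus $\rho_e\geq0$ means $c_{00}\geq|c_{22}|$ and $D_\pm\geq0$. We put $D=\sqrt{D_+D_-}=\sqrt{\det\rho_e}$.

Since $R\rho R=\rho_e-\rho_o$, the condition $\rho\geq0$ is equivalent to $-\rho_e\leq\rho_o\leq\rho_e$. This requires $\rho_e\geq0$. A null vector of $\rho_e$ is then annihilated by both positive matrices $\rho_e\pm\rho_o$, and hence by $\rho_o$. Inverting $\rho_e$ on its range, we can write the condition as
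\begin{align}
\rho_o=\rho_e^{1/2}K\rho_e^{1/2},\qquad -1\leq K\leq1.
\end{align}
Let $Y$ be any real combination of the eight parity-odd $E_{ab}$, and let $Z=\rho_e^{1/2}Y\rho_e^{1/2}$. Then
\begin{align}
|\Tr(\rho Y)|=|\Tr(KZ)|\leq\Tr|Z|.
\end{align}
Equality holds for $K=\text{sgn}\,Z$, with $\text{sgn}\,0=0$. This choice is admissible: $Z$ anticommutes with $R$, so $\text{sgn}\,Z$ does too, and the resulting $\rho_o$ is parity-odd. This step is a form of the variational formula for the fidelity of two positive matrices \cite{fidelity}.

Because $RZR=-Z$, the eigenvalues of $Z$ are $\pm z_1,\pm z_2$ with $z_{1,2}\geq0$. Hence $(\Tr|Z|)^2=4(z_1+z_2)^2=2\Tr Z^2+8\sqrt{\det Z}$, and we obtain the optimal bound
\begin{align}
[\Tr(\rho_oY)]^2\leq2\Tr(\rho_eY\rho_eY)+8D\sqrt{\det Y}.\label{f:general}
\end{align}
The allowed $\rho_o$ form a closed convex set, which is the intersection of its supporting half-spaces. Therefore $\rho_e\geq0$ together with Eq.~(\ref{f:general}) for all $Y$ is necessary and sufficient for positivity.

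To make the bound explicit, take $Y=E_{ab}$. Then $\det Y=1$ and $\Tr(\rho_oY)=4c_{ab}$. Also $\Tr(\rho_eY\rho_eY)=4\sum\pm c_{a'b'}^2$, where the sum runs over the parity-even entries and the sign is plus when $E_{a'b'}$ commutes with $Y$. The right side of Eq.~(\ref{f:general}) is unchanged under
\begin{align}
Y\to e^{i\varphi R/2}Ye^{-i\varphi R/2}=Y\cos\varphi+iRY\sin\varphi.
\end{align}
Up to a sign, $iRE_{ab}$ is another parity-odd basis matrix. The index pairs related in this way are $(30,12)$, $(03,21)$, $(01,23)$ and $(32,10)$. Maximizing over $\varphi$ gives
\begin{equation}
\begin{aligned}
u_1^2+\big(w_1-\tfrac{\kappa^2}2w_{1T}^\perp\big)^2&\leq\tfrac12(D+B_0+B_1+B_2+B_3),\\
v_{1L}^2+\big(w_1+\tfrac{\kappa^2}2w_{1T}^\perp\big)^2&\leq\tfrac12(D+B_0-B_1+B_2-B_3),\\
\kappa^2\big[(v_{1T}^\perp)^2+(w_{1L}^\perp)^2\big]&\leq\tfrac12(D+B_0-B_1-B_2+B_3),\\
\kappa^2\big[(u_{1T}^\perp)^2+(w_1^\perp)^2\big]&\leq\tfrac12(D+B_0+B_1-B_2-B_3),
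\end{aligned}\label{f:four}
\end{equation}
where
\begin{align}
B_0&=f_1^2-\big(h_1-\tfrac{\kappa^2}2h_{1T}^\perp\big)^2,&
B_1&=\kappa^2\big[(f_{1T}^\perp)^2-(h_1^\perp)^2\big],\nonumber\\
B_2&=g_{1L}^2-\big(h_1+\tfrac{\kappa^2}2h_{1T}^\perp\big)^2,&
B_3&=\kappa^2\big[(g_{1T}^\perp)^2-(h_{1L}^\perp)^2\big].
\end{align}
The right sides contain only parity-even functions. Each line of Eq.~(\ref{f:four}) describes a disk, and every point of that disk is reached by some positive $\rho$.

For the one dimensional PDFs, the diagonal elements of $\rho$ are $f_1+\lambda u_1+\Lambda v_{1L}+\lambda\Lambda g_{1L}$, with $\lambda,\Lambda=\pm1$. The only other non-zero elements are $\rho_{++,--}=2\cH_1$ and its conjugate. Positivity is therefore equivalent to
\begin{align}
f_1+g_{1L}\geq\sqrt{(u_1+v_{1L})^2+4h_1^2+4w_1^2},\qquad f_1-g_{1L}\geq|u_1-v_{1L}|.\label{f:soffer}
\end{align}
The inequality $f_1+u_1\geq|g_{1L}+v_{1L}|$ of Ref.~\cite{Yang} states the positivity of two diagonal elements and follows from Eq.~(\ref{f:soffer}). So does the Soffer bound. In the $\theta$-vacuum, Eq.~(\ref{f:zero}) reduces the first condition to $2|h_1+iw_1|\leq f_1+g_{1L}$.

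\section{Spin asymmetries}\label{S:asym}

We first consider jet production in SIDIS through one-photon exchange. In our notation the leading order cross section of Ref.~\cite{Yang} reads
\begin{align}
d\sigma\propto\sum_qe_q^2\sum_b\Big\{\big[1+(1-y)^2\big]c^q_{0b}+\lambda_e\,y(2-y)\,c^q_{3b}\Big\}S_b,
\end{align}
where $\lambda_e$ is the electron helicity and $y$ the inelasticity. Sums over $q$ include antiquarks. Apart from kinematic factors, the asymmetries are the ratios $A_{ab}=\sum_qe_q^2c^q_{ab}/\sum_qe_q^2f_1^q$ with $a=0,3$.

The matrix $\sum_qe_q^2\rho^q$ is positive, so our bounds apply to these ratios. The chiral-odd entries are not measured in this process. The map $\rho\to\frac12(\rho+E_{30}\rho E_{30})$ deletes them, keeps the other entries and preserves positivity. The optimal bounds in terms of measured quantities therefore follow from Eq.~(\ref{f:four}) with the chiral-odd functions set to zero. In that case $D=B_0-B_1-B_2-B_3$.

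\subsection{Single spin asymmetry}

The parity-odd single spin asymmetries are $A_{30}$, $A_{03}$ and $A_{01}$, which measure $u_1$, $v_{1L}$ and $v_{1T}^\perp$. They obey
\begin{align}
A_{30}^2\leq1,\qquad A_{03}^2\leq1-A_{02}^2-A_{31}^2,\qquad A_{01}^2\leq1-A_{02}^2-A_{33}^2,
\end{align}
where $A_{02}$ is the Sivers asymmetry and $A_{31},A_{33}$ are the ordinary double spin asymmetries. In the $\theta$-vacuum all three vanish in the chiral limit.

For inclusive DIS, Eq.~(\ref{f:zero}) extends to all twists by the argument of Christ and Lee \cite{CL}, with $PT$ in place of $T$. Since the electromagnetic current is Hermitian, $PT$ gives
\begin{align}
\langle S|j^\mu(\tfrac\xi2)j^\nu(-\tfrac\xi2)|S\rangle=\langle-S|j^\nu(\tfrac\xi2)j^\mu(-\tfrac\xi2)|{-S}\rangle.
\end{align}
The hadronic tensor thus satisfies $W^{\mu\nu}(S)=W^{\nu\mu}(-S)$. The leptonic tensor satisfies $L_{\mu\nu}(\lambda_e)=L_{\nu\mu}(-\lambda_e)$, so $d\sigma(\lambda_e,S)=d\sigma(-\lambda_e,-S)$. A constant $\theta$ therefore gives exactly zero for the one-photon beam asymmetry proposed in Ref.~\cite{Yang} and fitted in Ref.~\cite{BCMRZ}.

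\subsection{Double spin asymmetry}

The parity-odd double spin asymmetry in jet production measures $u_{1T}^\perp$. It obeys $A_{32}^2\leq1-A_{31}^2-A_{33}^2$, and it also vanishes in the chiral limit.

The effect found in Eq.~(\ref{f:main}) needs a second chiral-odd function. We therefore turn to the Drell--Yan process $p^\uparrow\bar p^\uparrow\to\gamma^*X\to\ell^+\ell^-X$, integrated over the transverse momentum of the pair. We write transverse vectors as complex numbers. For a quark and an antiquark with transverse polarizations $s$ and $\bar s$, the distribution of the lepton angles $(\vartheta,\phi)$ is proportional to \cite{RS}
\begin{align}
1+\cos^2\vartheta+\sin^2\vartheta\,\text{Re}\big(s\,\bar s\,e^{-2i\phi}\big).
\end{align}
Let the proton and antiproton be fully polarized at azimuths $\phi_1$ and $\phi_2$. By Eq.~(\ref{f:H}), $s=e^{i\phi_1}\cH_1^q(x_1)/f_1^q(x_1)$. Charge conjugation equates the antiquark distributions of the antiproton to the quark distributions of the proton. The antiproton moves in the opposite direction, which reverses the sense of rotation about the beam. Hence $\bar s=e^{i\phi_2}\cH_1^q(x_2)^*/f_1^q(x_2)$. With $\chi=2\phi-\phi_1-\phi_2$, the leading order cross section is
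\begin{align}
d\sigma\propto\sum_qe_q^2\Big\{(1+\cos^2\vartheta)f_1^q(x_1)f_1^q(x_2)+\sin^2\vartheta\,\big[\text{Re}\,J^q\cos\chi+\text{Im}\,J^q\sin\chi\big]\Big\},
\end{align}
where $J^q=\cH_1^q(x_1)\cH_1^q(x_2)^*$.

The $\sin\chi$ term is parity-odd. The phase $\alpha_q$ cancels in it, leaving $\text{Im}\,J^q=\hat w_1^q(x_1)\hat h_1^q(x_2)-\hat h_1^q(x_1)\hat w_1^q(x_2)$. The constant $\gamma$ of Eq.~(\ref{f:C}) cancels as well. Inserting Eq.~(\ref{f:main}), we find the same loop term for the $u$ and the $d$ quark. Since $e_u^2+e_d^2=5/9$, through order $m_q^{3/2}$ we have
\begin{align}
\sum_qe_q^2\,\text{Im}\,J^q=\bar m\,\mathcal C(x_1,x_2)-\frac59\,\eta\Big[\hz_1^u(x_1)\hz_1^d(x_2)+\hz_1^{\bar u}(x_1)\hz_1^{\bar d}(x_2)-(x_1\leftrightarrow x_2)\Big].\label{f:DY}
\end{align}
Here $\mathcal C=\sum_qe_q^2[C_0^q(x_1)\hz_1^q(x_2)-(x_1\leftrightarrow x_2)]$ is independent of $\theta$, $m_u$ and $m_d$. The dependence on these three parameters is thus explicit to this order. The asymmetry is odd under $x_1\leftrightarrow x_2$, and its non-analytic part measures the difference in shape between the $u$ and $d$ transversity distributions.

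\section{Summary}\label{S:summary}

We have calculated how the parity-odd PDFs of the nucleon depend on a constant vacuum angle. In the chiral limit all eight TMD PDFs are given by Table~\ref{T:results}. The four that survive describe a rotation of the transverse quark spin by the angle $\alpha_q$, which cancels in cross sections. Away from this limit, the pion cloud adds a rotation that depends on $x$ and on the nucleon. Its leading non-analytic part, Eq.~(\ref{f:main}), contains no new constant and enters the Drell--Yan asymmetry of Eq.~(\ref{f:DY}). Independently of the dynamics, Eq.~(\ref{f:general}) gives the exact range that positivity allows for the parity-odd functions.

We have not determined the analytic coefficients $C^q$, or the corrections to the chiral limit of the TMD PDFs. For $|\theta|\lesssim10^{-10}$, Eq.~(\ref{f:numbers}) gives $|\eta|\lesssim2\times10^{-13}$, far below the reach of scattering experiments. The predictions can instead be tested in lattice QCD, where $\theta$ and the quark masses can be varied. The first moments of the transversity relations in Eqs.~(\ref{f:limit}) and (\ref{f:main}) require only the forward matrix element of the local tensor current.

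\end{document}
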